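# A short proof that twist-rigid Coxeter generating sets are rigid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caprace and Przytycki proved that two angle-compatible Coxeter generating sets of a finitely generated group are conjugate if one of them admits no elementary twist. We prove this using only standard facts about root systems and the Tits cone, together with the Perron–Frobenius theorem. In particular, we do not use the Caprace–Mühlherr rigidity theorem for 2-spherical Coxeter groups, on which the earlier proofs depend.

## 1. Introduction

Let $S$ be a Coxeter generating set of a finitely generated group $W$. Then $S$ is finite. Write $m_{st}$ for the order of $st$. Two elements of $S$ are *joined* if they do not commute; this defines the *diagram* of $S$.

A subset $J\subseteq S$ is *spherical* if $W_J=\langle J\rangle$ is finite. It is *irreducible* if its diagram is nonempty and connected. Its *components* are those of its diagram. Put
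$$N(J)=\{a\in S\setminus J : a\text{ is joined to some element of }J\}.$$
This set is usually written $S\setminus(J\cup J^\perp)$.

The set $S$ is *twist-rigid* if it admits no elementary twist. This means that there is no irreducible spherical $J$ for which $N(J)$ has a partition into nonempty sets $A,B$ with $m_{ab}=\infty$ for all $a\in A$, $b\in B$. The set $S$ is *angle-compatible* with a Coxeter generating set $R$ of $W$ if every spherical subset of $S$ with one or two elements is conjugate to a subset of $R$.

**Theorem** (Caprace–Przytycki [CP, Theorem 1.1]). *Let $S$ and $R$ be angle-compatible Coxeter generating sets of a finitely generated group $W$. If $S$ is twist-rigid, then $S$ and $R$ are conjugate.*

### Previous proofs

The proof in [CP] chooses a side of the wall of each $s\in S$ by means of several kinds of markings. It connects these markings by four kinds of moves, organised by Masur–Minsky hierarchies. Wojtaszczyk [CP, Appendix C of the published version] replaced the hierarchies by a short induction, which Huang and Przytycki [HP] adapted in their work on groups of type FC.

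The simplest complete proof I know of is [CP] with Wojtaszczyk's induction. It retains the markings and moves, and it relies on four outside results:

- the rigidity of 2-spherical Coxeter groups, due to Caprace and Mühlherr [CM];
- the Parallel Wall Theorem of Brink and Howlett [BH];
- a description of centralisers that follows from Deodhar's work [De];
- the theorem of Hée and of Howlett, Rowley and Taylor [HRT] on root bases.

Fioravanti [F] has recently proved the full Twist Conjecture, which contains the Theorem. His proof builds on [CM] and on the markings and hierarchies of [CP].

### What is new

We prove the Theorem in full, without moves or hierarchies and without quoting any of these four results or any lemma of [CP]. There are three new ingredients.

1. We evaluate roots at finitely many *test points*, one for each maximal spherical subset of $S$. Only finitely many walls separate these points, and this replaces the Parallel Wall Theorem.
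2. We work with subsets of $S$ whose diagram is a tree. On such a subset, signs of roots can always be chosen consistently. Cycles in the diagram need no separate treatment, so [CM] is not needed. Its angle-compatible case is recovered, since a 2-spherical set is twist-rigid. (We do not recover its stronger statement for merely reflection-compatible sets.)
3. A short averaging argument, Lemma 2, replaces the theorem on root bases.

Several ideas are borrowed. The strategy of choosing one side of each wall comes from [MW] and [CP]. The roots $\beta^T$ in §6 correspond to the "simple bases" of [CP]. Lemmas 4 and 6 are versions of their observations on supports and shadows, proved here directly. Step 2 of Proposition 7 uses the idea behind their move M4. The downward induction in Proposition 8 is modelled on Wojtaszczyk's, as presented in [HP].

## 2. Standard facts

For distinct $s,t\in S$ put $c_{st}=2\cos(\pi/m_{st})$. Thus $c_{st}=0$ if $s,t$ commute, $c_{st}\ge1$ if they are joined, and $c_{st}=2$ if $m_{st}=\infty$.

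The geometric representation $V_S$ has a basis $(\alpha_s)_{s\in S}$ and a $W$-invariant symmetric form with $(\alpha_s,\alpha_s)=2$ and $(\alpha_s,\alpha_t)=-c_{st}$. The *$S$-roots* are the vectors $w\alpha_s$, and the *$S$-reflections* are the conjugates of elements of $S$. The reflection $wsw^{-1}$ has exactly two $S$-roots, $\pm\alpha=\pm w\alpha_s$, and acts by $v\mapsto v-(v,\alpha)\alpha$.

We use the following facts, which hold for every Coxeter generating set. General references are [BB, Chapter 4], [Da, Chapter 6 and Appendix D] and [V].

**(F1)** Every $S$-root is a nonnegative or a nonpositive combination of the $\alpha_s$. This remains true if, for the pairs with $m_{st}=\infty$, the form is given arbitrary values $(\alpha_s,\alpha_t)\le-2$ [BB, §4.2].

The *support* of a reflection $r$ is the set of $s\in S$ for which $\alpha_s$ occurs in the positive $S$-root of $r$. It lies in $J$ if and only if $r\in W_J$. In that case the root has the form $w\alpha_j$ with $w\in W_J$ and $j\in J$.

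**(F2)** Two distinct reflections with $S$-roots $\alpha,\alpha'$ commute if and only if $(\alpha,\alpha')=0$. They generate a finite group if and only if $|(\alpha,\alpha')|<2$ [BB, §4.5].

**(F3)** The nonzero coefficients of a positive $S$-root are at least $1$.

Indeed, every positive root is reached from a simple one by steps $\alpha\mapsto\alpha-(\alpha,\alpha_a)\alpha_a$ with $(\alpha,\alpha_a)<0$ [BB, §4.6]. These steps preserve the property because each nonzero $c_{st}$ is at least $1$.

**(F4)** A set $J$ is spherical if and only if the Gram matrix of $(\alpha_j)_{j\in J}$ is positive definite. The diagram of an irreducible spherical set is a tree.

**(F5)** The *Tits cone* is the union of the $W$-translates of $\{x\in V_S^*:\alpha_s(x)\ge0\text{ for all }s\}$. Its interior is a nonempty, open, convex, $W$-invariant cone, consisting of the points of the Tits cone with finite stabiliser. For any two of its points $x,y$, only finitely many roots satisfy $\alpha(x)<0<\alpha(y)$.

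**(F6)** If $M$ is a maximal spherical subset of $J$, then $W_M$ is a maximal finite subgroup of $W_J$.

Indeed, in the interior of the Tits cone of $W_J$, the fixed set of $W_M$ is convex and misses the walls of $J\setminus M$. It is therefore the open face of type $M$ of the fundamental chamber, whose points have stabiliser $W_M$. Any finite subgroup containing $W_M$ fixes one of these points, by averaging.

Finally, we use the Perron–Frobenius theorem in the following form.

**(PF)** Let $B$ be a symmetric, nonnegative, irreducible matrix with positive diagonal. Its largest eigenvalue $\rho>0$ has a unit eigenvector $p$ with positive entries, and $\rho^{-n}B^nv\to(p\cdot v)\,p$ for every vector $v$.

## 3. Reduction to a choice of signs

From now on $S$ and $R$ are as in the Theorem. Let $V=V_R$, with standard basis $(e_r)_{r\in R}$, and let $U\subseteq V^*$ be the interior of the Tits cone of $R$.

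**The unqualified word "root" will mean an $R$-root, regarded as a linear function on $U$.** A root vanishes at $x\in U$ exactly when its reflection fixes $x$.

Each $s\in S$ is an $R$-reflection, so it has two roots $\pm\beta_s$. For $s\neq t$, angle-compatibility and (F2) give
$$|(\beta_s,\beta_t)|=c_{st}\ \text{ if }m_{st}<\infty,\qquad |(\beta_s,\beta_t)|\ge2\ \text{ if }m_{st}=\infty.\tag{1}$$

**Lemma 1.** *The sets $S$ and $R$ have the same reflections, and $(\beta_s)_{s\in S}$ is a basis of $V$.*

*Proof.* Let $r\in R$. The Coxeter presentation gives a homomorphism $W\to\{\pm1\}$ that sends the $R$-reflections conjugate to $r$ to $-1$ and the other $R$-reflections to $1$. It is nontrivial on some $s\in S$, so $r$ is conjugate to $s$. This proves the first claim.

Let $V'$ be the span of the $\beta_s$. Every $s\in S$ acts trivially on $V/V'$, so $W$ does too. Hence $2e_r=e_r-re_r\in V'$ for all $r\in R$. Thus $V'=V$ and $|S|\ge|R|$. By the first claim we may exchange $S$ and $R$ in this argument, so $|S|=|R|$. ∎

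An *obtuse family* on $J\subseteq S$ is a choice of a root $\beta_j$ of each $j\in J$ such that $(\beta_i,\beta_j)\le0$ for all $i\ne j$. It stays obtuse if we negate it on a component of $J$.

**Lemma 2.** *Let $(\beta_j)_{j\in J}$ be an obtuse family. After negating it on some components of $J$, there is $x\in U$ with $\beta_j(x)>0$ for all $j\in J$.*

*Proof.* Let $I$ be a component of $J$, let $G$ be the Gram matrix of $(\beta_i)_{i\in I}$, and put $b(x)=(\beta_i(x))_{i\in I}$. By convexity, the map
$$P(x)=\frac23\,x+\frac1{3|I|}\sum_{j\in I}jx$$
sends $U$ into $U$. Since $\beta_i(jx)=\beta_i(x)-G_{ij}\beta_j(x)$, we have
$$b(Px)=B\,b(x),\qquad\text{where } B=\mathrm{Id}-\frac1{3|I|}G.$$
The matrix $B$ satisfies the hypotheses of (PF). Let $p$ be its positive eigenvector. By Lemma 1, the linear function $x\mapsto p\cdot b(x)$ is nonzero. If $x\in U$ lies outside its kernel, then for large $n$ all entries of $b(P^nx)$ have the sign of $p\cdot b(x)$.

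The map $P$ does not change the values of the $\beta_j$ with $j\in J\setminus I$. So we may start with a point of $U$ outside the kernels belonging to all the components, and treat the components one after another. ∎

**Corollary 3.** *If there is an obtuse family on $S$, then $S$ and $R$ are conjugate.*

*Proof.* Take an obtuse family $(\beta_s)_{s\in S}$ and a point $x\in U$ with all $\beta_s(x)>0$. By Lemma 1, the $\beta_s$ form a basis of $V$ and every root has the form $w\beta_s$. By (1) and (F1), every root is therefore a nonnegative or a nonpositive combination of the $\beta_s$.

In particular, no root vanishes at $x$. Hence there is $w\in W$ with $(we_r)(x)>0$ for all $r\in R$. The convex cone generated by the roots that are positive at $x$ is now generated by each of the two bases $(\beta_s)$ and $(we_r)$. Comparing extreme rays gives $S=wRw^{-1}$. ∎

It remains to construct an obtuse family on $S$.

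## 4. Test points and trees

The *support* of a root is the support of its reflection **with respect to $S$**.

For spherical $J\subseteq S$, let $\operatorname{Fix}(J)$ be the set of points of $U$ fixed by $W_J$. It is convex, and it is nonempty by averaging. Since stabilisers in $U$ are finite, we have the following.

> **(∗)** If $\gamma$ is a root of a reflection $r$ and $\langle J,r\rangle$ is infinite, then $\gamma$ has no zero on $\operatorname{Fix}(J)$. Hence it has constant sign there.

**The letter $K$ will always denote a maximal spherical subset of $S$.** For each $K$, fix a *test point* $y_K\in\operatorname{Fix}(K)$. We record four simple properties.

**(a)** *A root vanishes at $y_K$ if and only if its support lies in $K$.* This holds because the stabiliser of $y_K$ is $W_K$, by (F6).

**(b)** *If $a\in K$, then $(a\gamma)(y_K)=\gamma(y_K)$ for every root $\gamma$.*

**(c)** *If $I$ is spherical and $I\not\subseteq K$, then $K$ meets $N(I)$.* Otherwise $K\setminus I$ commutes with $I$, and $K\cup I$ is a spherical set larger than $K$.

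**(d)** *Let $I$ be irreducible and spherical. A function $\varepsilon:N(I)\to\{+,-\}$ that is constant on each set $K\cap N(I)$ is constant.* This is twist-rigidity, because any pair $a,b$ with $m_{ab}<\infty$ lies in some $K$.

Call a nonempty set $J\subseteq S$ a *tree* if its diagram is a tree and $m_{ij}<\infty$ for all $i,j\in J$. Irreducible spherical sets are trees, by (F4). A tree carries exactly two obtuse families, which are negatives of each other: choose the root at one vertex and propagate the choice along the edges.

**Lemma 4.** *Let $\gamma$ be a root whose support $J$ is a tree, and let $a\in N(J)$. If $J\cup\{a\}$ is not a tree, then $\gamma$ has constant nonzero sign on $\operatorname{Fix}(\{a\})$.*

*Proof.* Let $r$ be the reflection of $\gamma$, with positive $S$-root $\alpha=\sum_{j\in J}\lambda_j\alpha_j$. Either $a$ is joined to two elements of $J$, or $m_{aj}=\infty$ for some $j\in J$. In both cases (F3) gives
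$$-(\alpha,\alpha_a)=\sum_{j\in J}\lambda_jc_{aj}\ge2.$$
So $\langle a,r\rangle$ is infinite by (F2), and (∗) applies. ∎

**Lemma 5.** *Let $J$ be a tree in a non-spherical component of $S$. Then there are a tree $T\supseteq J$ and a set $K$ with $T\not\subseteq K$.*

*Proof.* Let $T$ be a maximal tree containing $J$, and suppose that $T$ lies in every $K$. Then $T$ is spherical, so it is not the whole component, and there is $a\in N(T)$. Choosing $K\ni a$ shows that $T\cup\{a\}$ is spherical. It is also irreducible, so it is a larger tree, a contradiction. ∎

## 5. Roots supported on a non-spherical tree

**Lemma 6.** *Let $\alpha=\sum_{j\in J}\lambda_j\alpha_j$ be an $S$-root with $J$ irreducible and all $\lambda_j>0$. Then $D=\{j\in J:(\alpha,\alpha_j)\ge0\}$ is spherical.*

*Proof.* This is the usual test for finite type, as in [V]. Let $I$ be a component of $D$, let $G$ be the Gram matrix of $(\alpha_i)_{i\in I}$, and let $\lambda=(\lambda_i)_{i\in I}$. For $i\in I$ we have
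$$(G\lambda)_i\ge(\alpha,\alpha_i)\ge0.$$
Some entry of $G\lambda$ is positive. If $I\ne J$, take $i$ joined to an element of $J\setminus I$. If $I=J$, use $(\alpha,\alpha)>0$.

By (PF) applied to $3\,\mathrm{Id}-G$, the least eigenvalue $\theta$ of $G$ has a positive eigenvector $p$. Then $\theta\,(p\cdot\lambda)=p\cdot G\lambda>0$. So $\theta>0$, and $I$ is spherical by (F4). ∎

**Proposition 7.** *If the support of a root $\gamma$ is a non-spherical tree, then $\gamma$ has the same nonzero sign at all test points.*

*Proof.* The values are nonzero by (a). Suppose that there is a counterexample. By (F5), only finitely many roots take both signs on the test points. So we may choose a counterexample $\gamma$ for which the positive $S$-root $\alpha$ of its reflection $r$ has the largest sum of coefficients.

Let $J$ be the support of $\gamma$, let $D$ be as in Lemma 6, and put
$$A=(J\setminus D)\cup N(J).$$
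Then $(\alpha,\alpha_a)<0$ for all $a\in A$.

*Step 1. For each $a\in A$, the values $\gamma(y_K)$ with $K\ni a$ have a common sign $\varepsilon(a)$.*

If $J\cup\{a\}$ is not a tree, this follows from Lemma 4. Otherwise, the reflection $ara$ has positive $S$-root $\alpha-(\alpha,\alpha_a)\alpha_a$. This root has a larger sum of coefficients, and its support is the non-spherical tree $J\cup\{a\}$. By the choice of $\gamma$, the root $a\gamma$ has the same sign at all test points. Now apply (b).

*Step 2. After possibly negating $\gamma$, we have $\gamma(y_K)>0$ whenever $K$ contains a maximal spherical subset of $J$.*

By Lemma 2, there are an obtuse family $(\beta_j)$ on the tree $J$ and a point $x\in U$ with all $\beta_j(x)>0$. By (1), the families $(\alpha_j)_{j\in J}$ and $(\beta_j)_{j\in J}$ have the same Gram matrix. So the linear map $\phi:\alpha_j\mapsto\beta_j$ is $W_J$-equivariant. Hence $\phi(\alpha)$ is a root of $r$, and we may assume that $\gamma=\phi(\alpha)$.

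Let $M$ be a maximal spherical subset of $J$; note that $M\neq J$. For $w\in W_M$, the $S$-root $w\alpha$ is positive, since its coefficients on $J\setminus M$ are those of $\alpha$. Thus $(w\gamma)(x)=\phi(w\alpha)(x)>0$. It follows that $\gamma$ is positive at the point
$$\sum_{w\in W_M}wx\in\operatorname{Fix}(M).$$
Since $r\in W_J\setminus W_M$, the group $\langle M,r\rangle$ is infinite by (F6). By (∗), $\gamma$ is positive on all of $\operatorname{Fix}(M)$. This set contains $y_K$ whenever $M\subseteq K$.

*Step 3. We have $\gamma(y_K)>0$ for every $K$.*

Each element of $J$ lies in a maximal spherical subset of $J$, so Step 2 gives $\varepsilon=+$ on $J\setminus D$. By Lemma 6, we can choose a maximal spherical subset $M$ of $J$ that contains $D$. If $M\subseteq K$, then Step 2 applies.

Otherwise, some component $I$ of $M$ is not contained in $K$. The set $N(I)$ lies in $J\cup N(J)$ and is disjoint from $M$, so $N(I)\subseteq A$. By Step 1 and (d), $\varepsilon$ is constant on $N(I)$. Since $J$ is irreducible and $I\neq J$, the set $N(I)$ meets $J$, so this constant is $+$. By (c), $K$ meets $N(I)$. Hence $\gamma(y_K)>0$.

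Thus $\gamma$ is not a counterexample, a contradiction. ∎

## 6. The choice of signs

Let $\beta$ be a root of $s\in S$, and let $T$ be a tree containing $s$. Let $(\delta_j)_{j\in T}$ be the obtuse family on $T$ with $\delta_s=\beta$. For $j\in T$, let $q_j$ be the product of the numbers $c_{uv}$ over the edges $uv$ of the path from $s$ to $j$ in $T$; in particular $q_s=1$. Define
$$\beta^T=\sum_{j\in T}q_j\delta_j.$$
Note that $\beta^{\{s\}}=\beta$ and $(-\beta)^T=-\beta^T$.

Suppose that $a\in N(T)$ and that $T\cup\{a\}$ is a tree. Then $a$ is joined to exactly one $j\in T$, and (1) gives $(\beta^T,\delta_a)=-q_jc_{ja}=-q_a$. Therefore
$$\beta^{T\cup\{a\}}=a\,\beta^T.\tag{2}$$
By induction, every $\beta^T$ is a root. The same computation in $V_S$ shows that its reflection has $S$-root $\sum_{j\in T}q_j\alpha_j$. So the support of $\beta^T$ is $T$. By (a), $\beta^T(y_K)=0$ if and only if $T\subseteq K$.

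**Proposition 8.** *Let $s$ lie in a non-spherical component of $S$. Then $s$ has a root $\beta$ such that $\beta^T(y_K)\ge0$ for all trees $T\ni s$ and all $K$.*

*Proof.* Let $\beta$ be either root of $s$. For a tree $J\ni s$, put
$$E(J)=\{\operatorname{sgn}\beta^T(y_K) : T\supseteq J\text{ is a tree and }T\not\subseteq K\}\subseteq\{+,-\}.$$
This set is nonempty by Lemma 5. We show by downward induction on $|J|$ that it has only one element. The case $J=\{s\}$ then proves the proposition, after negating $\beta$ if necessary.

For $a\in N(J)$, define a sign $\varepsilon(a)$ as follows.

- If $J\cup\{a\}$ is a tree, let $\varepsilon(a)$ be the unique element of $E(J\cup\{a\})$, given by the induction hypothesis.
- Otherwise, let $\varepsilon(a)$ be the sign of $\beta^J$ on $\operatorname{Fix}(\{a\})$, given by Lemma 4.

Using (2) and (b) in the first case, we obtain
$$\operatorname{sgn}\beta^J(y_K)=\varepsilon(a)\qquad\text{whenever } a\in K\cap N(J)\text{ and }J\not\subseteq K.\tag{3}$$

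Every tree properly containing $J$ contains a tree $J\cup\{a\}$ with $a\in N(J)$. So each element of $E(J)$ is either a sign $\varepsilon(a)$ or a sign $\operatorname{sgn}\beta^J(y_K)$ with $J\not\subseteq K$. We must show that all these signs agree.

Suppose first that $J$ is not spherical. By Proposition 7, the numbers $\beta^J(y_K)$ have a common sign. By (3), every $\varepsilon(a)$ equals that sign.

Now suppose that $J$ is spherical, and let $a,b\in K\cap N(J)$ for some $K$. If $J\not\subseteq K$, then $\varepsilon(a)=\varepsilon(b)$ by (3). If $J\subseteq K$, then $J\cup\{a,b\}$ is irreducible and spherical, hence a tree. In that case
$$\emptyset\ne E(J\cup\{a,b\})\subseteq E(J\cup\{a\})\cap E(J\cup\{b\}),$$
so again $\varepsilon(a)=\varepsilon(b)$. By (d), $\varepsilon$ is constant on $N(J)$. By (c) and (3), every $\beta^J(y_K)$ with $J\not\subseteq K$ has this constant sign. ∎

**Proof of the Theorem.** Each spherical component of $S$ is a tree; choose an obtuse family on it. For each $s$ in a non-spherical component, let $\beta_s$ be the root given by Proposition 8. By Corollary 3, it suffices to show that the resulting family on $S$ is obtuse. Commuting generators have orthogonal roots, so we need only consider joined elements $s,t$ of a non-spherical component.

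*Case 1: $m_{st}=\infty$.* A set $K$ containing $t$ does not contain $s$, so $\beta_s(y_K)>0$. By (∗), $\beta_s$ is positive on $\operatorname{Fix}(\{t\})$. Likewise, $\beta_t$ is positive on $\operatorname{Fix}(\{s\})$.

Take $y\in\operatorname{Fix}(\{t\})$. Then $\beta_t(y)=0$ and $y+sy\in\operatorname{Fix}(\{s\})$, so
$$0<\beta_t(y+sy)=-(\beta_s,\beta_t)\,\beta_s(y).$$
Hence $(\beta_s,\beta_t)<0$.

*Case 2: $3\le m_{st}<\infty$.* Put $c=c_{st}\ge1$, and suppose for a contradiction that $(\beta_s,\beta_t)>0$. By Lemma 5, there are a tree $T\supseteq\{s,t\}$ and a set $K$ with $T\not\subseteq K$. Deleting the edge $st$ splits $T$ into trees $T_s\ni s$ and $T_t\ni t$. Put
$$\mu=\beta_s^{T_s},\qquad \nu=\beta_t^{T_t}.$$
The obtuse family on $T$ that contains $\beta_s$ contains $-\beta_t$. So, by definition,
$$\beta_s^T=\mu-c\nu\qquad\text{and}\qquad\beta_t^T=\nu-c\mu.$$
Adding these gives
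$$\beta_s^T+\beta_t^T+(c-1)(\mu+\nu)=0.$$
By Proposition 8, all four roots $\beta_s^T,\beta_t^T,\mu,\nu$ are nonnegative at $y_K$. The first two are strictly positive there, because $T\not\subseteq K$. This is a contradiction.

The family $(\beta_s)_{s\in S}$ is therefore obtuse, and $S$ and $R$ are conjugate. ∎
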